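\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Aut}{G_{aut}}
\newcommand{\QBan}{G_{aut}^+}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\per}{per}

\begin{document}

\title{Quantum automorphisms of $(0,2)$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L67 (Primary); 20B25, 05C25, 94B05 (Secondary)}
\keywords{quantum automorphism groups, quantum isomorphisms, folded cubes, coset graphs, rectagraphs}

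\begin{abstract}
We extend the computation of the quantum automorphism groups of folded cubes to $(0,2)$-graphs, the connected graphs in which two distinct vertices have zero or two common neighbors. For every such Cayley graph of an elementary abelian $2$-group, we determine the quantum automorphism group exactly. For an arbitrary $(0,2)$-graph, we show that an explicit central quotient of a product of quantum groups $SO_m^{-1}$ has finite index in the quantum automorphism group. Hence the latter is infinite if and only if the graph has disjoint automorphisms. An example shows that the remaining finite part need not be classical.
\end{abstract}

\maketitle

\section*{Introduction}

Quantum automorphism groups of graphs go back to Bichon and Banica \cite{Bic,Ban}. For the hypercube $Q_n$, Banica, Bichon and Collins \cite{BBC} obtained the quantum group $O_n^{-1}$. Schmidt \cite{Sch} proved that the folded $n$-cube has quantum automorphism group $SO_n^{-1}$ if $n$ is odd. Gromada \cite{Gro} removed the parity assumption, the answer being $PO_n^{-1}$ for $n\neq 2,4$, and he also treated halved cubes and Hamming graphs. These proofs use the eigenspaces of the adjacency matrix and deal with one family of graphs at a time.

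Here we work with a local property instead. Cubes and folded $n$-cubes with $n\neq2,4$ are \emph{$(0,2)$-graphs}: they are connected, and two distinct vertices have zero or two common neighbors. This class also contains the coset graphs of all binary linear codes of minimum distance at least five, the incidence graphs of all biplanes, the Doob graphs and the Gewirtz graph. A few small members were shown to have no quantum symmetry in \cite{Sch2}.

Our first main result covers all $(0,2)$-graphs that are Cayley graphs of some $\Z_2^k$. These are the graphs $Q_n/\cC$, where $\cC$ is a linear code without words of weight $1$, $2$ or $4$. We prove that
\begin{align*}
\QBan(Q_n/\cC)\cong\big((O_{m_1}^{-1}\times\dots\times O_{m_r}^{-1})/\cC\big)\rtimes A,
\end{align*}
where $m_1,\dots,m_r$ are the multiplicities of the coordinates of $\cC$ and $A$ is the group of those automorphisms of $\cC$ which keep equal coordinates in order (Theorem \ref{cubelike}). The results of Schmidt and Gromada on folded cubes are the case $\cC=\{0,(1,\dots,1)\}$.

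Our second main result holds for every $(0,2)$-graph $\Gamma$. We read off numbers $m_1,\dots,m_r$ from $\Gamma$ and show that $SO_{m_1}^{-1}\times\dots\times SO_{m_r}^{-1}$ acts on $\Gamma$ with finite central kernel, and that its image has finite index in $\QBan(\Gamma)$ (Theorem \ref{main}). This gives a converse to the criterion of \cite[Theorem 2.2]{Sch}: the quantum group $\QBan(\Gamma)$ is infinite if and only if $\Gamma$ has disjoint automorphisms (Corollary \ref{converse}). We also find that quantum symmetry and quantum isomorphism are decidable for $(0,2)$-graphs. For general graphs, both problems are undecidable \cite{DS,AMR}.

For $Q_n/\cC$, the factors $SO_m^{-1}$ and the classical automorphisms account for all quantum symmetries. It is natural to expect this for every $(0,2)$-graph, but it is false, even for quotients of hypercubes (Theorem \ref{example}). Thus the finite index in Theorem \ref{main} cannot be replaced by a statement about classical automorphisms. We do not have a closed formula for the finite part in general.

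\section{Preliminaries}

All graphs are finite, simple and connected, with at least one edge. We write $[n]=\{1,\dots,n\}$, and we identify vectors in $\Z_2^n$ with their supports.

\subsection{Quantum isomorphisms and quantum automorphism groups}

We refer to \cite{Ban,AMR,LMR,MRV} for the following notions.

\begin{defn}
A \emph{quantum isomorphism} from $\Gamma=(V,E)$ to $\Gamma'=(V',E')$ is a matrix $u=(u_{xy})_{x\in V,y\in V'}$ of projections on a Hilbert space $H\neq0$ whose rows and columns sum to $1$, such that
\begin{align}\label{adj}
u_{xy}u_{x'y'}=0\quad\text{if exactly one of } x\sim x',\ y\sim y' \text{ holds}.
\end{align}
If $\Gamma=\Gamma'$, we call $u$ a \emph{quantum automorphism}. The universal $C^*$-algebra for these relations, with $\Delta(u_{xy})=\sum_z u_{xz}\otimes u_{zy}$, defines the \emph{quantum automorphism group} $\QBan(\Gamma)$. The graph has \emph{quantum symmetry} if $C(\QBan(\Gamma))$ is non-commutative.
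\end{defn}

Quantum isomorphisms are representations of a $C^*$-algebra, so we may speak of intertwiners, subrepresentations and irreducibility. The one-dimensional ones are the graph isomorphisms. They are composed by $(u\circ u')_{xz}=\sum_yu_{xy}\otimes u'_{yz}$.

A \emph{walk monomial} is a product $u_{x_0y_0}\cdots u_{x_my_m}$ in which $(x_t)$ and $(y_t)$ are walks. By inserting factors $\sum_yu_{xy}=1$ and using \eqref{adj}, we can write any product of entries of $u$ as a sum of walk monomials. We can also arrange that $(x_t)$ visits every vertex.

An \emph{action} of a compact quantum group $G$ on $\Gamma$ is a *-homomorphism $\Phi:C(\QBan(\Gamma))\to C(G)$ which respects the comultiplications. A quantum automorphism \emph{comes from $G$} if it is equivalent to a subrepresentation of $\rho\Phi$ for some representation $\rho$ of $C(G)$. The image of $G$ has \emph{finite index} if the algebra of functions on the coset space,
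\begin{align}\label{coset}
\{c\in C(\QBan(\Gamma))\mid(\Phi\otimes\mathrm{id})\Delta(c)=1\otimes c\},
\end{align}
is finite-dimensional.

Two automorphisms are \emph{disjoint} if they are non-trivial and no vertex is moved by both. By \cite[Theorem 2.2]{Sch}, disjoint automorphisms of orders $k$ and $l$ give a surjection $C(\QBan(\Gamma))\to C^*(\Z_k*\Z_l)$.

\subsection{The quantum groups $O_n^{-1}$ and $SO_n^{-1}$}

The algebra $C(O_n^{-1})$ is universal for an orthogonal matrix $v=(v_{ij})_{i,j\in[n]}$ with self-adjoint entries and
\begin{align}\label{anti}
v_{ij}v_{kl}=(-1)^{\delta_{ik}+\delta_{jl}}v_{kl}v_{ij}.
\end{align}
These relations are preserved by transposition and by multiplication with signed permutation matrices. Adding the relation $\per(v)=1$, where $\per(v)=\sum_{\sigma\in S_n}v_{\sigma(1)1}\cdots v_{\sigma(n)n}$, we get $SO_n^{-1}$. The quantum group $SO_1^{-1}$ is trivial. In $C(SO_2^{-1})$ we have $v_{11}=v_{22}$ and $v_{12}=v_{21}$, see \cite[Lemma 4.4]{Sch}.

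The hypercube $Q_n$ has vertex set $\Z_2^n$ and edges $p\sim p+e_i$. Each $\kappa\in\Aut(Q_n)$ has a \emph{linear part} $\pi\in S_n$, given by $\kappa(p+e_i)=\kappa p+e_{\pi i}$. We also regard $\kappa$ as a signed permutation matrix acting on the vectors $((-1)^{p_i})_i$.

\begin{thm}[Theorem 4.2 of \cite{BBC}]\label{cube}
For each $p\in\Z_2^n$, the elements $R_j(p)=\sum_i(-1)^{p_i}v_{ij}$ are commuting self-adjoint unitaries. Their joint spectral projections
\begin{align*}
\tilde v_{pq}=\prod_{j=1}^n\tfrac12\big(1+(-1)^{q_j}R_j(p)\big)
\end{align*}
define an action of $O_n^{-1}$ on $Q_n$, and this identifies $O_n^{-1}$ with $\QBan(Q_n)$.
\end{thm}

Replacing $v$ by $\kappa^{-1}v\kappa'$ replaces $\tilde v_{pq}$ by $\tilde v_{\kappa p,\kappa'q}$. The fact that the action preserves the eigenspaces of $Q_n$ yields the identity
\begin{align}\label{perm}
\prod_{i\in I}\Big(\sum_jv_{ij}\Big)=\sum_{\varphi:I\to[n]\text{ injective}}\ \prod_{i\in I}v_{i\varphi(i)}\qquad(I\subseteq[n]),
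\end{align}
compare \cite[Lemma 5.7]{Sch}. If $v$ is block diagonal and $v_I$ is its block on $I$, it follows that
\begin{align}\label{parity}
\prod_{j\in I}R_j(p)=(-1)^{|p\cap I|}\per(v_I).
\end{align}

Let $G\subseteq O_n^{-1}$, and let $K$ be a group of signed permutation matrices which lie in $G$ and commute with its fundamental matrix $v$. We call $K$ a \emph{central subgroup}. The quantum group $G/K$ is given by the subalgebra of $C(G)$ fixed by the automorphisms $v\mapsto v\kappa$, $\kappa\in K$.

\subsection{Quotient graphs}

Let groups $K$ and $K'$ act on graphs $\hat\Gamma$ and $\hat\Gamma'$, such that every non-trivial element moves every vertex a distance of at least three. Then the quotient maps $f\mapsto\bar f$ onto $\Gamma=\hat\Gamma/K$ and $\Gamma'=\hat\Gamma'/K'$ are coverings.

\begin{lem}\label{descent}
Let $\hat u$ be a quantum isomorphism from $\hat\Gamma$ to $\hat\Gamma'$ with
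\begin{align}\label{desc}
\sum_{\kappa\in K}\hat u_{\kappa f,g}=\sum_{\kappa\in K'}\hat u_{f,\kappa g}\qquad\text{for all }f,g.
\end{align}
Then these sums are the entries $u_{\bar f\bar g}$ of a quantum isomorphism from $\Gamma$ to $\Gamma'$. For walks $(f_t)$ and $(g_t)$ we have
\begin{align}\label{average}
u_{\bar f_0\bar g_0}\cdots u_{\bar f_m\bar g_m}=\sum_{\kappa\in K'}\hat u_{f_0,\kappa g_0}\cdots\hat u_{f_m,\kappa g_m}.
\end{align}
If $\hat\Gamma=\hat\Gamma'$, $K=K'$ and $\hat u$ defines an action, then so does $u$.
\end{lem}

\begin{proof}
One side of \eqref{desc} depends only on $\bar f$ and $g$, the other only on $f$ and $\bar g$. So $u$ is a well-defined matrix of projections whose rows and columns sum to $1$. Relation \eqref{adj} follows by lifting the edge which occurs in it. On expanding the left-hand side of \eqref{average}, a term vanishes unless $\kappa_tg_t\sim\kappa_{t+1}g_{t+1}$ for all $t$, and this forces $\kappa_t=\kappa_{t+1}$. Finally, $\Delta(u_{\bar f\bar g})=\sum_h\hat u_{fh}\otimes u_{\bar h\bar g}=\sum_zu_{\bar fz}\otimes u_{z\bar g}$.
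\end{proof}

\section{The holonomy group of a $(0,2)$-graph}

The class of $(0,2)$-graphs was introduced by Mulder \cite{Mul}. Transporting edges across quadrangles is a classical way of comparing these graphs with hypercubes, see \cite[Section 4.3]{BCN} and \cite{BDFP}. We set it up in a form which does not require the graph to be covered by a hypercube.

\subsection{Frames}

Let $\Gamma$ be a $(0,2)$-graph and let $N(x)$ be the set of neighbors of $x$. For $x\sim x'$ define $\tau_{x'x}:N(x)\to N(x')$ as follows. It sends $x'$ to $x$, and it sends $y\neq x'$ to the common neighbor of $y$ and $x'$ other than $x$. Its inverse is $\tau_{xx'}$. In particular, $\Gamma$ is regular, say of valency $n$.

A \emph{frame} is a triple $f=(x,\beta,p)$ consisting of a vertex $x$, a bijection $\beta:[n]\to N(x)$ and a vector $p\in\Z_2^n$. We put $\bar f=x$ and $d(f)=p$. For $i\in[n]$ and $\kappa\in\Aut(Q_n)$ with linear part $\pi$, let
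\begin{align*}
s_if=(\beta(i),\,\tau_{\beta(i)x}\circ\beta,\,p+e_i),\qquad\kappa f=(x,\,\beta\circ\pi^{-1},\,\kappa p).
\end{align*}
Then $s_i^2=1$ and $\kappa s_i=s_{\pi i}\kappa$. The group $\Aut(Q_n)$ acts simply transitively on the frames over a given vertex.

\begin{defn}
Fix a frame $o$ with $d(o)=0$. Let $\hat\Gamma$ be its orbit under $s_1,\dots,s_n$, regarded as a graph with edges $f\sim s_if$. The \emph{holonomy group} $K$ of $\Gamma$ is the stabilizer of $\hat\Gamma$ in $\Aut(Q_n)$.
\end{defn}

The maps $f\mapsto\bar f$ and $d$ are coverings of $\Gamma$ and $Q_n$, and $\Gamma=\hat\Gamma/K$. A different choice of $o$ replaces $K$ by a conjugate. From now on, all frames are taken from $\hat\Gamma$.

\begin{lem}\label{square}
We have $s_ks_if=\kappa s_is_kf$ for some $\kappa\in K$ whose linear part fixes $i$ and $k$. If $i\neq k$, then the vertex $\ov{s_ks_if}$ differs from $\bar f$ and, for given $f$, determines the set $\{i,k\}$.
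\end{lem}

\begin{proof}
Let $i\neq k$. Both frames lie over the common neighbor of $\beta(i)$ and $\beta(k)$ other than $\bar f$. Both assign $\beta(k)$ to the label $i$ and $\beta(i)$ to the label $k$. The vertices $\beta(i),\beta(k)$ are the common neighbors of $\bar f$ and $\ov{s_ks_if}$.
\end{proof}

\begin{lem}\label{quotient}
Let $K\subseteq\Aut(Q_n)$ be a subgroup whose non-trivial elements never move a vertex a distance of $0$, $1$, $2$ or $4$. Then $\Gamma=Q_n/K$ is a $(0,2)$-graph with holonomy group $K$, and $\hat\Gamma=Q_n$ with $s_ip=p+e_i$.
\end{lem}

\begin{proof}
Two distinct vertices at distance two from $p$ are at distance $2$ or $4$ from each other, so they lie in different orbits. Hence all paths of length two between two given vertices of $\Gamma$ lift to paths between two fixed vertices of $Q_n$, and $\Gamma$ is a $(0,2)$-graph. The quotient map sends quadrangles to quadrangles and thus respects the maps $\tau$. Therefore the frames $(\bar p,\,i\mapsto\ov{p+e_i},\,p)$ form an orbit, and its stabilizer is $K$.
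\end{proof}

\subsection{Twin classes}

\begin{defn}
We write $i\approx j$ if the function $p\mapsto p_i+p_j$ on $\Z_2^n$ is invariant under $K$. The classes $I_1,\dots,I_r$ of this equivalence relation are the \emph{twin classes} of $\Gamma$, and we put $m_t=|I_t|$. We say that $\Gamma$ \emph{has twins} if some $m_t\geq2$. Let $\Lambda\subseteq\Z_2^n$ be the group of vectors which have even weight on every twin class.
\end{defn}

Explicitly, for $i\neq j$ we have $i\approx j$ if and only if every $\kappa\in K$, with linear part $\pi$, satisfies
\begin{align}\label{twin}
\pi\{i,j\}=\{i,j\}\qquad\text{and}\qquad\kappa(0)_i=\kappa(0)_j.
\end{align}
So if $\pi$ fixes $i$, then it fixes the whole class of $i$. As a matrix, $\kappa$ equals $\pm1$ on each class of size at least three. On a class of size two it equals $\pm1$ or $\pm\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

\begin{lem}\label{central}
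If $i\approx j$, then $s_is_j$ commutes with every $s_k$ and with $K$. Consequently $e_i+e_j\mapsto s_is_j$ defines an action of $\Lambda$ on $\hat\Gamma$, and $d$ maps each orbit bijectively onto a coset of $\Lambda$.
\end{lem}

\begin{proof}
Let $i\neq j$. By \eqref{twin} and Lemma \ref{square}, the formula $z(\bar f)=\ov{s_is_jf}=\ov{s_js_if}$ defines a map $z$ on the vertices of $\Gamma$, and $z^2=1$. Write $s_ks_jf=\kappa s_js_kf$ as in Lemma \ref{square}. The linear part of $\kappa$ fixes $j$ and hence $i$, so
\begin{align*}
\ov{s_ks_is_jf}=\ov{s_is_ks_jf}=\ov{s_is_js_kf}=z(\ov{s_kf}).
\end{align*}
Thus $z$ is an automorphism of $\Gamma$, and $s_is_j(x,\beta,p)=(z(x),z\circ\beta,p+e_i+e_j)$. Automorphisms respect the maps $\tau$, so $s_is_j$ commutes with all $s_k$. In particular $s_is_j=s_js_i$. The remaining claims follow from this and \eqref{twin}.
\end{proof}

\section{An action of $SO_{m_1}^{-1}\times\dots\times SO_{m_r}^{-1}$}

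For a $(0,2)$-graph $\Gamma$ we put
\begin{align*}
O_\Gamma^{-1}=O_{m_1}^{-1}\times\dots\times O_{m_r}^{-1},\qquad SO_\Gamma^{-1}=SO_{m_1}^{-1}\times\dots\times SO_{m_r}^{-1}.
\end{align*}
We regard both as quantum subgroups of $O_n^{-1}$, block diagonal with respect to the twin classes. Let $v$ be the fundamental matrix of $SO_\Gamma^{-1}$. By \eqref{parity}, we have $\tilde v_{pq}=0$ unless $p+q\in\Lambda$. The description of $K$ after \eqref{twin} and the relations of $SO_2^{-1}$ show that $v$ commutes with $K$. Hence $\tilde v_{\kappa p,\kappa q}=\tilde v_{pq}$ for $\kappa\in K$.

\begin{prop}\label{action}
The formula
\begin{align}\label{Phi}
\Phi(u_{\bar fy})=\sum_{g\in\Lambda f,\ \bar g=y}\tilde v_{d(f)d(g)}
\end{align}
defines an action of $SO_\Gamma^{-1}$ on $\Gamma$. The group
\begin{align*}
K_0=\{\kappa\in K\mid\kappa f\in\Lambda f\text{ for all }f\in\hat\Gamma\}
\end{align*}
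is a central subgroup of $SO_\Gamma^{-1}$, and the image of $\Phi$ is $C(SO_\Gamma^{-1}/K_0)$.
\end{prop}

\begin{proof}
Put $\hat v_{fg}=\tilde v_{d(f)d(g)}$ if $g\in\Lambda f$, and $\hat v_{fg}=0$ otherwise. By Lemma \ref{central}, the rows and columns of $\hat v$ sum to $1$ and $\Delta(\hat v_{fg})=\sum_h\hat v_{fh}\otimes\hat v_{hg}$. Suppose that $\hat v_{fg}\hat v_{f'g'}\neq0$ and $f'=s_if$. Then $d(g')=d(g)+e_j$ for some $j$, and $e_i+e_j\in\Lambda$. So $g'$ and $s_jg$ lie in the same $\Lambda$-orbit and have the same image under $d$, whence $g'=s_jg$. Together with the symmetric argument this proves \eqref{adj}. Since $\hat v_{\kappa f,\kappa g}=\hat v_{fg}$ for $\kappa\in K$, Lemma \ref{descent} provides the action \eqref{Phi}.

An element of $K_0$ preserves every coset of $\Lambda$ in $\Z_2^n$. It is therefore block diagonal with an even number of minus signs in each block, so it lies in $SO_\Gamma^{-1}$. It commutes with $v$, and it acts on $C(SO_\Gamma^{-1})$ by $\hat v_{fg}\mapsto\hat v_{f,\kappa g}$. This fixes the image of $\Phi$.

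For the converse, note that the walk monomials $\hat v_{f_0g_0}\cdots\hat v_{f_mg_m}$ in which $(f_t)$ visits every vertex of $\hat\Gamma$ and $g_t\in\Lambda f_t$ span a dense subspace. For such walks, only the elements of $K_0$ contribute to \eqref{average}. So the average of each of these monomials over $K_0$ lies in the image of $\Phi$.
\end{proof}

\begin{lem}\label{disjoint}
If $\Gamma$ has twins, then it has disjoint automorphisms.
\end{lem}

\begin{proof}
Let $i\approx j$ with $i\neq j$. The function $\bar f\mapsto d(f)_i+d(f)_j$ splits the vertex set into two non-empty parts $V_0$ and $V_1$. Both are preserved by the fixed-point-free involution $z$ from the proof of Lemma \ref{central}. The transposition matrix $(i\,j)$ lies in $SO_\Gamma^{-1}$. By \eqref{Phi}, it induces the automorphism $\sigma$ which is the identity on $V_0$ and equals $z$ on $V_1$. Then $\sigma$ and $z\sigma$ are disjoint.
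\end{proof}

\section{Irreducible quantum isomorphisms}\label{local}

In this section, $u$ is a quantum isomorphism on $H$ between two $(0,2)$-graphs $\Gamma$ and $\Gamma'$ of valency $n$.

\subsection{The quadrangle relation}

For a walk $x_0,x_1,x_2$, let $x_1^*$ be the second common neighbor of $x_0$ and $x_2$ if $x_0\neq x_2$, and let $x_1^*=x_1$ otherwise. The proof of the next lemma is a summation over common neighbors of the kind used in \cite{Sch2}.

\begin{lem}\label{quad}
For walks $x_0,x_1,x_2$ in $\Gamma$ and $y_0,y_1,y_2$ in $\Gamma'$ we have
\begin{align*}
u_{x_2y_2}u_{x_1y_1}u_{x_0y_0}=\pm\,u_{x_2y_2}u_{x_1^*y_1^*}u_{x_0y_0},
\end{align*}
with the minus sign if and only if exactly one of $x_0=x_2$, $y_0=y_2$ holds.
\end{lem}

\begin{proof}
Consider the matrix with entries $u_{x_2y_2}u_{xy}u_{x_0y_0}$, where $x\in N(x_0)\cap N(x_2)$ and $y\in N(y_0)\cap N(y_2)$. By \eqref{adj}, each row and each column sums to $u_{x_2y_2}u_{x_0y_0}$. If $x_0\neq x_2$ and $y_0\neq y_2$, it is a $2\times2$ matrix, so diagonally opposite entries agree. If $x_0=x_2$ and $y_0\neq y_2$, each row has two entries and sum zero. The opposite case is symmetric, and the last case is trivial.
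\end{proof}

\begin{lem}\label{identity}
Let $u'$ be another quantum isomorphism from $\Gamma$ to $\Gamma'$, on $H'$, and let $\Theta:H'\to H$ be bounded. If $u_{xy}\Theta=\Theta u'_{xy}$ holds for all $y$ and all $x\in\{x_0\}\cup N(x_0)$, then $\Theta$ is an intertwiner.
\end{lem}

\begin{proof}
Let $x,x_1,x',x_2$ be a quadrangle. By Lemma \ref{quad},
\begin{align*}
u_{x'y}=\sum_{y_1,y_2\in N(y)}u_{x_1y_1}u_{x'y}u_{x_2y_2}=\sum_{y_1,y_2\in N(y)}\pm\,u_{x_1y_1}u_{xy^*}u_{x_2y_2},
\end{align*}
and the same formula holds for $u'$. So if $\Theta$ intertwines the rows $x,x_1,x_2$, then it intertwines the row $x'$. Thus the hypothesis passes from $x_0$ to each neighbor of $x_0$, and $\Gamma$ is connected.
\end{proof}

\subsection{Edge operators}

For $f\in\hat\Gamma$ and $g\in\hat\Gamma'$ put $H_{fg}=u_{\bar f\bar g}H$. Form the external direct sum $\cH=\bigoplus_{f,g}H_{fg}$. Let $\Omega:\cH\to H$ be the map which is the inclusion on each summand. Two vectors in the same summand are equal as soon as their images under $\Omega$ are equal. Define operators $T_{ij}$ on $\cH$ by
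\begin{align*}
T_{ij}:H_{fg}\to H_{s_if,s_jg},\qquad\xi\mapsto u_{\ov{s_if},\ov{s_jg}}\,\xi.
\end{align*}

\begin{lem}\label{T}
\begin{itemize}
\item[(i)] The matrix $(T_{ij})$ is orthogonal with self-adjoint entries, and $\Omega\sum_iT_{ij}=\Omega=\Omega\sum_jT_{ij}$.
\item[(ii)] Given $f,i,k$ and $g,j,l$, there are linear parts $\pi$ and $\pi'$ of holonomy elements of $\Gamma$ and $\Gamma'$ such that, on $H_{fg}$,
\begin{multline*}
\Omega\,T_{i_mj_m}\cdots T_{i_1j_1}T_{kl}T_{ij}\\
=(-1)^{\delta_{ik}+\delta_{jl}}\,\Omega\,T_{\pi i_m,\pi'j_m}\cdots T_{\pi i_1,\pi'j_1}T_{ij}T_{kl}
\end{multline*}
for all $m\geq0$ and all indices. Here $\pi$ depends only on $f,i,k$ and fixes $i,k$, while $\pi'$ depends only on $g,j,l$ and fixes $j,l$.
\item[(iii)] If $s_is_k=s_ks_i$ on $\hat\Gamma$ and $s_js_l=s_ls_j$ on $\hat\Gamma'$, then $T_{ij}$ and $T_{kl}$ satisfy \eqref{anti}.
\item[(iv)] The operators $a_{ij}=T_{ij}^2$ commute with all $T_{kl}$.
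\end{itemize}
\end{lem}

\begin{proof}
Self-adjointness is clear, and the last claim of (i) follows from \eqref{adj}. For $\xi\in H_{fg}$ we get $\sum_iT_{ij}T_{il}\xi=u_{\bar f,\ov{s_js_lg}}\,\xi$, taken in the summand $H_{f,s_js_lg}$. This equals $\delta_{jl}\xi$. The other orthogonality relation is symmetric.

For (ii), apply Lemma \ref{quad} to the first two steps. The later vertices do not change, and Lemma \ref{square} gives their labels in the new frames. Part (iii) is the case $m=0$, as both sides now map $H_{fg}$ into the same summand. Applying (ii) twice, we obtain
\begin{align*}
\Omega T_{ij}T_{ij}T_{kl}=(-1)^{\delta_{ik}+\delta_{jl}}\Omega T_{ij}T_{kl}T_{ij}=\Omega T_{kl}T_{ij}T_{ij}.
\end{align*}
The two outer products map $H_{fg}$ into $H_{s_kf,s_lg}$, which proves (iv).
\end{proof}

The commuting positive operators $a_{ij}$ preserve each $H_{fg}$. For a real $n\times n$ matrix $\alpha$, let $\cH^\alpha=\bigoplus_{f,g}H^\alpha_{fg}$ be the joint eigenspace on which $a_{ij}=\alpha_{ij}$. It is invariant under all $T_{ij}$, and
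\begin{align}\label{norm}
\|T_{ij}\xi\|^2=\alpha_{ij}\|\xi\|^2\qquad(\xi\in\cH^\alpha).
\end{align}
If $\cH^\alpha\neq0$, then $\alpha$ is doubly stochastic by Lemma \ref{T}(i).

\begin{prop}\label{bounded}
If $u$ is irreducible, then $\cH=\bigoplus_\alpha\cH^\alpha$ and $\dim H\leq2^{n^2}$.
\end{prop}

\begin{proof}
Let $P$ be a polynomial in the entries of an $n\times n$ matrix which is invariant under permutations of the rows and of the columns. The restriction of $P(a)$ to $H_{fg}$ depends only on $x=\bar f$ and $y=\bar g$. Call it $c_{xy}$, and put $c_x=\sum_yc_{xy}u_{xy}\in B(H)$. For $x\sim x'$, Lemma \ref{T}(iv) and \eqref{adj} give
\begin{align*}
u_{x'y'}\,c_x\,u_{xy}=u_{x'y'}\,c_{x'}\,u_{xy}\qquad\text{for all }y,y'.
\end{align*}
Hence $c_x$ does not depend on $x$. It thus commutes with all $u_{xy}$, so it is a scalar. Invariant polynomials separate the orbits of $S_n\times S_n$. Therefore the joint spectrum of the $a_{ij}$ is finite, which proves the first claim.

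Take $0\neq\xi\in H^\alpha_{fg}$. Expanding into walk monomials, we see that the span of the vectors $\Omega T_{i_mj_m}\cdots T_{i_1j_1}\xi$ is invariant under $u$. Hence it is dense in $H$. Order the $n^2$ labels $(i,j)$ linearly. If two consecutive labels are equal, then the two factors can be replaced by a scalar. If $(i_t,j_t)>(i_{t+1},j_{t+1})$, we exchange the two factors by Lemma \ref{T}(ii). This keeps the length and the first $t-1$ labels, and it lowers the label in position $t$. By induction on the length and the lexicographic order, strictly increasing sequences of labels suffice. There are $2^{n^2}$ of them.
\end{proof}

\subsection{Recognizing the action of $SO_\Gamma^{-1}$}

\begin{prop}\label{recognize}
Let $u$ be an irreducible quantum automorphism of $\Gamma$. Suppose that $H^\alpha_{oo}\neq0$ for some $\alpha$ with $\alpha_{ij}=0$ whenever $i\not\approx j$. Then $u$ comes from $SO_\Gamma^{-1}$.
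\end{prop}

\begin{proof}
We work on $\cH'=\bigoplus_f\bigoplus_{g\in\Lambda f}H^\alpha_{fg}$. This space is invariant under the $T_{ij}$, and $T_{ij}$ vanishes on it for $i\not\approx j$. Let $\chi_j$ act on $H^\alpha_{fg}$ by the sign $(-1)^{d(g)_j}$, so that $\chi_jT_{kl}=(-1)^{\delta_{jl}}T_{kl}\chi_j$. Put
\begin{align*}
U_i=\sum_jT_{ij},\qquad v_{ij}=U_iT_{ij}\chi_j.
\end{align*}
We first show that $v$ satisfies the relations of $O_\Gamma^{-1}$.

Let $i,j,k,l$ lie in one twin class $I$. By Lemmas \ref{central} and \ref{T}, the block $T_I$ satisfies the relations of $O_{|I|}^{-1}$. By Theorem \ref{cube}, the $U_i$ with $i\in I$ are therefore commuting self-adjoint unitaries. Moreover $(T_{ij}\chi_j)T_{kl}=(-1)^{\delta_{ik}}T_{kl}(T_{ij}\chi_j)$, and hence $(T_{ij}\chi_j)U_k=(-1)^{\delta_{ik}}U_k(T_{ij}\chi_j)$. It follows that
\begin{align*}
v_{ij}^*=v_{ij},\qquad v_{ij}v_{kl}=U_iU_k\,T_{kl}T_{ij}\,\chi_j\chi_l.
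\end{align*}
The second formula transfers orthogonality and \eqref{anti} from $T_I$ to $v_I$.

Now let $i\approx j\approx j'$ and $k\approx l$ lie in different classes. The permutation $\pi'$ of Lemma \ref{T}(ii) fixes $j$ and hence $j'$. Thus
\begin{align*}
\Omega T_{ij'}T_{ij}T_{kl}=\Omega T_{ij'}T_{kl}T_{ij}=\Omega T_{kl}T_{ij'}T_{ij}.
\end{align*}
By Lemma \ref{central}, the two outer products map $H^\alpha_{fg}$ into the same summand, so they are equal. Summing over $j'$, we find that $v_{ij}$ commutes with $T_{kl}$. It also commutes with $\chi_l$. As this holds for every $l\approx k$, it commutes with $v_{kl}$.

Restrict $v$ to the invariant subspace $L=\bigoplus_{g\in\Lambda o}H^\alpha_{og}$. Using orthogonality and $\chi_jU_i=(U_i-2T_{ij})\chi_j$, we compute
\begin{align}\label{rows}
R_j(0)=\sum_{l}\sum_iT_{il}T_{ij}\chi_j=\chi_j,\qquad R_j(e_i)=\chi_j-2v_{ij}=U_i\chi_jU_i.
\end{align}
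On $L$ we have $\prod_{j\in I}\chi_j=1$ for each class $I$, so $\per(v_I)=1$ by \eqref{parity}. Thus $v$ defines a representation $\rho$ of $C(SO_\Gamma^{-1})$ on $L$. Let $w=\rho\Phi$.

Let $E_y$ be the projection of $\cH'$ onto the summands with $\bar g=y$. By \eqref{Phi} and \eqref{rows}, on $L$ we have
\begin{align*}
w_{\bar o\,y}=E_y,\qquad w_{\ov{s_io}\,y}=U_iE_yU_i.
\end{align*}
Now $\Omega U_i=\Omega$, and $\Omega E_y=u_{\bar fy}\Omega$ holds on the summands with first index $f$. Hence $\Theta=\Omega|_L$ satisfies $\Theta w_{xy}=u_{xy}\Theta$ for $x=\bar o$ and for all neighbors $x$ of $\bar o$. By Lemma \ref{identity}, $\Theta$ is an intertwiner. It is non-zero on $H^\alpha_{oo}$ and $u$ is irreducible, so $u$ is equivalent to a subrepresentation of $w$.
\end{proof}

\section{Quantum automorphism groups of coset graphs}\label{codes}

A connected Cayley graph of $\Z_2^k$ with connection set $\{c_1,\dots,c_n\}$ is the coset graph $Q_n/\cC$, where $\cC$ is the kernel of the map $e_i\mapsto c_i$. This code has no words of weight $1$ or $2$. The graph is a $(0,2)$-graph if and only if $\cC$ also has no words of weight $4$.

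In this section $\cC$ and $\cC'$ are such codes, $\Gamma=Q_n/\cC$ and $\Gamma'=Q_n/\cC'$. By Lemma \ref{quotient}, the holonomy group of $\Gamma$ is $\cC$. So $i\approx j$ means that $c_i=c_j$ for all $c\in\cC$.

\begin{lem}\label{factor}
Every irreducible quantum isomorphism $u$ from $\Gamma$ to $\Gamma'$ has the form $w\circ\phi$. Here $w$ comes from $SO_\Gamma^{-1}$, and $\phi:\Gamma\to\Gamma'$ is induced by an automorphism of $Q_n$ whose linear part maps $\cC$ onto $\cC'$.
\end{lem}

\begin{proof}
By Lemmas \ref{quotient} and \ref{T}, the whole matrix $(T_{ij})$ satisfies the relations of $O_n^{-1}$. Choose $q$ and $\alpha$ with $H^\alpha_{0q}\neq0$.

Suppose that $\alpha_{ij}\alpha_{il}\neq0$ with $j\neq l$. For a vertex $y$ of $\Gamma'$ put
\begin{align*}
W_y=\sum_{x}u_{x,y+e_j+e_l}\,u_{x+e_i,y+e_l}\,u_{xy}\in B(H),
\end{align*}
where $x$ runs through the vertices of $\Gamma$. If $\xi\in H_{fg}$ with $\bar g=y$, then $W_y\xi=\Omega T_{ij}T_{il}\xi$. In particular $W_{\bar q}\neq0$ by \eqref{norm}. By Lemma \ref{T}(i) and \eqref{anti},
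\begin{align*}
W_{y+e_m}\xi&=\sum_k\Omega T_{ij}T_{il}T_{km}\xi\\
&=(-1)^{\delta_{jm}+\delta_{lm}}\sum_k\Omega T_{km}T_{ij}T_{il}\xi=(-1)^{\delta_{jm}+\delta_{lm}}W_y\xi.
\end{align*}
Such vectors $\xi$ span $H$. Hence $W_y=W_{y+c}=(-1)^{c_j+c_l}W_y$ for all $c\in\cC'$, and so $j\approx l$ in $\Gamma'$. By symmetry, $\alpha_{ij}\alpha_{kj}\neq0$ implies $i\approx k$ in $\Gamma$.

Since $\alpha$ is doubly stochastic, there is $\gamma\in S_n$ with $\alpha_{k,\gamma k}\neq0$ for all $k$. By the previous paragraph,
\begin{align}\label{blocks}
\alpha_{i,\gamma k}\neq0\quad\Longrightarrow\quad i\approx k.
\end{align}
Let $c\in\cC$ and $0\neq\xi\in H^\alpha_{0q}$. Apply \eqref{perm} to $T$ with $I=c$, and evaluate at $\xi$. As $c$ is a union of twin classes, \eqref{blocks} shows that only maps $\varphi$ with image $\gamma(c)$ contribute. So the result lies in $H_{c,q+\gamma(c)}$. Its image under $\Omega$ is $\xi$, by Lemma \ref{T}(i). Since $\bar c=\bar0$, the vertices $q$ and $q+\gamma(c)$ must coincide in $\Gamma'$, that is, $\gamma(c)\in\cC'$. By symmetry, $\gamma(\cC)=\cC'$.

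Thus $p\mapsto q+\gamma(p)$ induces an isomorphism $\phi:\Gamma\to\Gamma'$. Put $w_{xx'}=u_{x,\phi(x')}$. This is an irreducible quantum automorphism of $\Gamma$, and $(\alpha_{i,\gamma k})_{i,k}$ occurs as an eigenvalue on its summand $H_{00}$. By \eqref{blocks} and Proposition \ref{recognize}, $w$ comes from $SO_\Gamma^{-1}$.
\end{proof}

Let $A\subseteq S_n$ be the group of permutations which preserve $\cC$ and are increasing on each twin class. Every permutation preserving $\cC$ is the product of a permutation within the classes and an element of $A$. The group $A$ permutes the factors of $O_\Gamma^{-1}$. So we can form $O_\Gamma^{-1}\rtimes A\subseteq O_n^{-1}$. Its algebra is $\bigoplus_{\pi\in A}C(O_\Gamma^{-1})$, and its fundamental matrix is $\bigoplus_{\pi\in A}v\pi$, where $v$ is that of $O_\Gamma^{-1}$. The matrices $\mathrm{diag}((-1)^{c_i})$ with $c\in\cC$ form a central subgroup of $O_\Gamma^{-1}$, which is normalized by $A$.

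\begin{thm}\label{cubelike}
Let $\cC\subseteq\Z_2^n$ be a linear code without words of weight $1$, $2$ or $4$, and let $m_1,\dots,m_r$ be the sizes of its classes of equal coordinates. Then
\begin{align*}
\QBan(Q_n/\cC)\cong\big((O_{m_1}^{-1}\times\dots\times O_{m_r}^{-1})/\cC\big)\rtimes A.
\end{align*}
Two graphs of this kind are quantum isomorphic if and only if they are isomorphic.
\end{thm}

\begin{proof}
Let $G=O_\Gamma^{-1}\rtimes A$. The elements of $\cC$ commute with $v$ and are permuted by $A$. Therefore the action of $G$ on $Q_n$ satisfies \eqref{desc} with $K=K'=\cC$. Lemma \ref{descent} gives an action $\Psi:C(\QBan(\Gamma))\to C(G)$. Walk monomials span a dense subspace of $C(G)$, so by \eqref{average} the image of $\Psi$ is the algebra of elements fixed by $\cC$. This is $C((O_\Gamma^{-1}/\cC)\rtimes A)$.

The quantum group $G$ contains $SO_\Gamma^{-1}$, and $\Psi$ restricts to the action \eqref{Phi}. It also contains every automorphism of $Q_n$ whose linear part preserves $\cC$. By Lemma \ref{factor}, every irreducible representation of $C(\QBan(\Gamma))$ thus comes from $G$. So $\Psi$ is injective.

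If two graphs are quantum isomorphic, then there is an irreducible quantum isomorphism between them, and regular ones have the same valency. The last claim therefore follows from Lemma \ref{factor} as well.
\end{proof}

\begin{cor}
The graph $Q_n/\cC$ has quantum symmetry if and only if two coordinates agree on $\cC$. This happens if and only if $n-4$ is an eigenvalue of the graph.
\end{cor}

\begin{proof}
If all $m_t=1$, then the quantum group in Theorem \ref{cubelike} is the group $(\Z_2^n/\cC)\rtimes A$. Otherwise Lemma \ref{disjoint} applies. The eigenvalues of the graph are the numbers $n-2|y|$ with $y\in\cC^\perp$, and two coordinates agree on $\cC$ exactly if $\cC^\perp$ has a word of weight two.
\end{proof}

\begin{rem}~
\begin{itemize}
\item[(i)] For $\cC=\{0,(1,\dots,1)\}$ we get $O_n^{-1}/\{\pm1\}=PO_n^{-1}$, which is $SO_n^{-1}$ for odd $n$. These are the results of \cite{Sch,Gro} on folded cubes.
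\item[(ii)] For $m\geq3$, repeating each coordinate of the even weight code of length three $m$ times gives a graph with quantum automorphism group $((O_m^{-1})^3/\Z_2^2)\rtimes S_3$. The coset graphs of the binary Golay code and of its extension have no quantum symmetry, as both dual codes have minimum weight $8$.
\item[(iii)] Words of weight four have to be excluded. The folded $4$-cube $K_{4,4}$ has disjoint automorphisms of order three, so it has irreducible quantum automorphisms of infinite dimension.
\item[(iv)] The quantum group $O_\Gamma^{-1}\rtimes A$ is the anticommutative version of the normalizer of $\cC$ in $O_n$. So Theorem \ref{cubelike} is an analogue of the classical description of $\Aut(Q_n/K)$ as the normalizer of $K$ in $\Aut(Q_n)$ modulo $K$, which goes back to Matsumoto, see \cite[Section 3]{BDFP}.
\end{itemize}
\end{rem}

\section{Quantum automorphism groups of arbitrary $(0,2)$-graphs}

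The operator $W_y$ in Lemma \ref{factor} could be defined because the labels of the edges of a coset graph are globally consistent. For a general $(0,2)$-graph $\Gamma$, we use a version of that argument for quantum automorphisms close to the identity. Throughout, $u$ is an irreducible quantum automorphism of $\Gamma$, and we keep the notation of Section \ref{local}.

\begin{lem}\label{transport}
For $j\neq l$ and all $i,k,m$ we have
\begin{align*}
\Omega T_{ij}T_{il}T_{km}=(-1)^{\delta_{jm}+\delta_{lm}}\,\Omega T_{km}T_{ij}T_{il}.
\end{align*}
\end{lem}

\begin{proof}
Let $0\neq\xi\in H^\alpha_{fg}$. We may assume $\alpha_{ij}\alpha_{il}\neq0$, since otherwise both sides vanish on $\xi$. Put $\epsilon=(-1)^{\delta_{jm}+\delta_{lm}}$. Two applications of Lemma \ref{T}(ii) in each line give
\begin{align*}
\Omega T_{ij}T_{il}T_{km}\xi&=\epsilon\,\Omega T_{km}T_{ij'}T_{il}\xi,\\
\Omega T_{il}T_{ij}T_{km}\xi&=\epsilon\,\Omega T_{km}T_{il'}T_{ij}\xi.
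\end{align*}
Here $j'$ is the image of $j$ under a permutation fixing $l$ and $m$, and $l'$ is the image of $l$ under a permutation fixing $j$ and $m$. Neither depends on $k$. The two left-hand sides are negatives of each other, so summing over $k$ yields
\begin{align*}
\Omega T_{ij'}T_{il}\xi=-\Omega T_{il'}T_{ij}\xi.
\end{align*}
This vector is non-zero, as the first line shows for any $k$ with $\alpha_{km}\neq0$. It lies in the ranges of both $u_{\bar f,\ov{s_{j'}s_lg}}$ and $u_{\bar f,\ov{s_{l'}s_jg}}$. Lemma \ref{square} gives $\{j',l\}=\{l',j\}$. Since $j\neq l$, we conclude that $j'=j$.
\end{proof}

Let $M$ be the number of vertices of $\hat\Gamma$, and put $\vartheta=1/(4M)$.

\begin{prop}\label{near}
Suppose that $H^\alpha_{oo}\neq0$ for some $\alpha$ with $\alpha_{kk}\geq1-\vartheta^2$ for all $k$. Then $u$ comes from $SO_\Gamma^{-1}$.
\end{prop}

\begin{proof}
Let $\alpha_{ij}\neq0$ with $i\neq j$. By Proposition \ref{recognize}, it suffices to verify \eqref{twin} for each $\kappa\in K$. If $\zeta$ lies in a summand $H^\alpha_{fg}$, then $\Omega T_{kk}\zeta$ is the image of $\Omega\zeta$ under an orthogonal projection. So \eqref{norm} gives
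\begin{align}\label{step}
\|\Omega T_{kk}\zeta-\Omega\zeta\|\leq\vartheta\|\zeta\|.
\end{align}
Put $W=T_{ij}T_{ii}$ and $c=\sqrt{\alpha_{ii}\alpha_{ij}}>0$. Then $\|W\zeta\|=c\|\zeta\|$ on $\cH^\alpha$.

Write $\kappa o=s_{k_m}\cdots s_{k_1}o$ with $m\leq M$. Take a unit vector $\zeta_0\in H^\alpha_{oo}$ and put $\zeta_t=T_{k_tk_t}\zeta_{t-1}$. Lemma \ref{transport} says that
\begin{align*}
\Omega W\zeta_t=(-1)^{\delta_{ik_t}+\delta_{jk_t}}\,\Omega T_{k_tk_t}W\zeta_{t-1}.
\end{align*}
Since $\kappa(0)=e_{k_1}+\dots+e_{k_m}$, the product of these signs is $\epsilon=(-1)^{\kappa(0)_i+\kappa(0)_j}$. Applying \eqref{step} to $\zeta_{t-1}$ and to $W\zeta_{t-1}$, and summing over $t$, we obtain
\begin{align}\label{close}
\|\Omega\zeta_m-\Omega\zeta_0\|\leq\tfrac14,\qquad\|\Omega W\zeta_m-\epsilon\,\Omega W\zeta_0\|\leq\tfrac c4.
\end{align}

Let $\pi$ be the linear part of $\kappa$. The frames $\kappa o$ and $o$ lie over the same vertex, and their labels differ by $\pi$. So there is $\zeta'\in H^{\alpha'}_{oo}$ with $\Omega\zeta'=\Omega\zeta_m$, where $\alpha'_{kl}=\alpha_{\pi k,\pi l}$. By \eqref{close}, $\zeta'$ is not orthogonal to $\zeta_0$. Hence $\alpha'=\alpha$. Put $i'=\pi^{-1}i$, $j'=\pi^{-1}j$ and $W'=T_{i'j'}T_{i'i'}$. Then $\Omega W\zeta_m=\Omega W'\zeta'$, and $W'$ also multiplies norms on $\cH^\alpha$ by $c$. Now \eqref{close} gives
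\begin{align}\label{closer}
\|\Omega W'\zeta_0-\epsilon\,\Omega W\zeta_0\|\leq\tfrac c2.
\end{align}
Both vectors have norm $c$, so they are not orthogonal. They lie in the ranges of $u_{\bar o,\ov{s_{j'}s_{i'}o}}$ and $u_{\bar o,\ov{s_js_io}}$. By Lemma \ref{square}, $\{i',j'\}=\{i,j\}$. Thus $\pi$ preserves every pair $\{i,j\}$ with $i\neq j$ and $\alpha_{ij}\neq0$.

It remains to show that $\epsilon=1$. By \eqref{closer}, it is enough to check that $\Omega W'\zeta_0=\Omega W\zeta_0$. This is clear if $\pi$ fixes $i$ and $j$. If $\pi$ exchanges them, it preserves no pair $\{k,i\}$ with $k\notin\{i,j\}$. So $\alpha_{ki}=0$ for these $k$. The relation $\sum_kT_{kj}T_{ki}=0$ on $\cH^\alpha$ and Lemma \ref{T}(ii) then give
\begin{equation*}
\Omega T_{ij}T_{ii}\zeta_0=-\Omega T_{jj}T_{ji}\zeta_0=\Omega T_{ji}T_{jj}\zeta_0.\qedhere
\end{equation*}
\end{proof}

A compactness argument now completes the picture.

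\begin{thm}\label{main}
Let $\Gamma$ be a $(0,2)$-graph of valency $n$ whose twin classes have sizes $m_1,\dots,m_r$. Then
\begin{align*}
(SO_{m_1}^{-1}\times\dots\times SO_{m_r}^{-1})/K_0
\end{align*}
is a quantum subgroup of finite index in $\QBan(\Gamma)$. More precisely, there are finitely many quantum automorphisms $u^1,\dots,u^N$ of dimension at most $2^{n^2}$ such that every irreducible quantum automorphism is equivalent to a subrepresentation of some $w\circ u^t$, where $w$ comes from $SO_\Gamma^{-1}$.
\end{thm}

\begin{proof}
By Proposition \ref{action}, we have a quantum subgroup. Choose $0<\eta<1$ with $4n\eta^2\leq\vartheta^2(1-\eta)^2$. For each $D\leq2^{n^2}$, the quantum automorphisms on $\C^D$ form a compact set. So there is a finite family $u^1,\dots,u^N$ such that, for each quantum automorphism $u$ on one of these spaces, some $u^t$ on the same space satisfies $\sum_z\|u_{xz}-u^t_{xz}\|\leq\eta$ for all $x$.

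Let $u$ be irreducible. By Proposition \ref{bounded}, we can choose such a $u^t$. On the Hilbert space $M_D(\C)$ with the normalized Hilbert--Schmidt norm, define
\begin{align*}
u'_{xy}(B)=\sum_zu_{xz}\,B\,u^t_{yz}.
\end{align*}
This is a quantum automorphism, namely the composition of $u$ with the dual $(\ov{u^t_{yz}})_{z,y}$ of $u^t$, see \cite{MRV}. The unit vector $1\in M_D(\C)$ satisfies $\|u'_{xx}(1)-1\|\leq\eta$ for all $x$. Put $\xi=u'_{\bar o\bar o}(1)$. Then $\|\xi\|\geq1-\eta$, and $\|\xi-u'_{xx}\xi\|\leq2\eta$ for all $x$. Regard $\xi$ as a vector in the summand $H_{oo}$ of $u'$. Then
\begin{align*}
\sum_k\langle(1-a_{kk})\xi,\xi\rangle=\sum_{x\sim\bar o}\|\xi-u'_{xx}\xi\|^2\leq4n\eta^2\leq\vartheta^2\|\xi\|^2.
\end{align*}
Decompose $u'$ into irreducibles, and these into eigenspaces. We find an irreducible subrepresentation $w$, on a subspace $L\subseteq M_D(\C)$, which satisfies the hypothesis of Proposition \ref{near}. So $w$ comes from $SO_\Gamma^{-1}$. For $B\in L$ we have $\sum_yw_{xy}(B)\,u^t_{yz}=u_{xz}B$. Hence the evaluation map $L\otimes\C^D\to\C^D$ is a non-zero intertwiner from $w\circ u^t$ to $u$. This proves the second statement.

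If $c$ lies in the algebra \eqref{coset} and $w$ comes from $SO_\Gamma^{-1}$, then $(w\circ u^t)(c)=1\otimes u^t(c)$. So if $u^t(c)=0$ for all $t$, then $c$ vanishes in every irreducible representation, and $c=0$. Therefore \eqref{coset} is finite-dimensional.
\end{proof}

\begin{cor}\label{converse}
For a $(0,2)$-graph $\Gamma$, the following are equivalent.
\begin{itemize}
\item[(i)] The algebra $C(\QBan(\Gamma))$ is infinite-dimensional.
\item[(ii)] The graph $\Gamma$ has twins.
\item[(iii)] The graph $\Gamma$ has disjoint automorphisms.
\end{itemize}
\end{cor}

\begin{proof}
If there are no twins, then $SO_\Gamma^{-1}$ is trivial and \eqref{coset} is all of $C(\QBan(\Gamma))$. So (i) implies (ii) by Theorem \ref{main}. Lemma \ref{disjoint} shows that (ii) implies (iii), and (iii) implies (i) by \cite[Theorem 2.2]{Sch}.
\end{proof}

\begin{cor}
It is decidable whether a $(0,2)$-graph has quantum symmetry, and whether two $(0,2)$-graphs are quantum isomorphic.
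\end{cor}

\begin{proof}
By Proposition \ref{bounded}, both questions concern matrices of size at most $2^{n^2}$. They are therefore sentences in the first-order theory of the real numbers, which is decidable by Tarski's theorem.
\end{proof}

\section{The finite part need not be classical}

By Lemma \ref{factor}, for coset graphs one can choose classical automorphisms as the $u^t$ in Theorem \ref{main}. We now show that this fails in general. The construction adapts the use of Pauli matrices for linear systems in \cite{AMR,LMR,RS}. The first graphs with a finite non-classical quantum automorphism group were found by Roberson and Schmidt \cite{RS}.

Let $\mathcal D\subseteq\Z_2^7$ be the Hamming code. It has minimum weight $3$ and contains $\one=(1,\dots,1)$. Its dual $\mathcal D^\perp$ is contained in $\mathcal D$ and has eight words, of weights $0$ and $4$. Write the vertices of $Q_{14}$ as pairs $(p,p')$ of vectors in $\Z_2^7$, and let $c\in\mathcal D$ act by translation with $(c,c)$. Put
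\begin{align*}
\sigma(p,p')=(p+\one,p'),\qquad\sigma'(p,p')=(p'+\one,p),
\end{align*}
and let $K=\langle\mathcal D,\sigma\rangle$ and $K'=\langle\mathcal D,\sigma'\rangle$. Both groups contain $\mathcal D$ with index two. The non-trivial elements of $\mathcal D$ move each vertex a distance of at least $6$. The other elements change $p+p'$ by $\one$, so they move each vertex a distance of at least $7$. By Lemma \ref{quotient}, $\Gamma=Q_{14}/K$ and $\Gamma'=Q_{14}/K'$ are $(0,2)$-graphs on $512$ vertices.

\begin{thm}\label{example}
The graphs $\Gamma$ and $\Gamma'$ are quantum isomorphic but not isomorphic. Their Cartesian product $\Gamma\,\square\,\Gamma'$ is a $(0,2)$-graph covered by $Q_{28}$ which has quantum symmetry but no twins. In particular, it has no disjoint automorphisms, and its quantum automorphism group is finite and not classical.
\end{thm}

\begin{proof}
The holonomy group $K$ consists of translations and $K'$ does not. So the graphs are not isomorphic.

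On $Z=Q_{14}/\mathcal D$ use the coordinates $b=p+p'\in\Z_2^7$ and $z=p'\in\Z_2^7/\mathcal D$. The neighbors of $(b,z)$ are the vertices $(b+e_t,z)$ and $(b+e_t,z+e_t)$. The graphs $\Gamma$ and $\Gamma'$ are the quotients of $Z$ by the involutions
\begin{align*}
\sigma(b,z)=(b+\one,z),\qquad\sigma'(b,z)=(b+\one,z+b).
\end{align*}
Let $\mathsf X_t,\mathsf Z_t$ be the Pauli matrices acting on factor $t$ of $(\C^2)^{\otimes7}$. For $y\in\mathcal D^\perp$ put
\begin{align*}
P_b(y)=\prod_{t\in y\cap b}\mathsf X_t\prod_{t\in y\setminus b}\mathsf Z_t,\qquad J(y)=\prod_{t\in y}\mathsf X_t\mathsf Z_t.
\end{align*}
Each $P_b$ is a unitary representation of $\mathcal D^\perp$. Any two words of $\mathcal D^\perp$ meet in an even number of positions. Hence $J$ is a representation too, and it commutes with every $P_b$. As $J(y)$ has trace zero for $y\neq0$, the fixed space $H$ of $J$ has dimension $16$. We restrict all operators to $H$. The spectral projections of $P_b$ are
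\begin{align*}
E_b(z)=\frac18\sum_{y\in\mathcal D^\perp}(-1)^{y\cdot z}P_b(y),\qquad z\in\Z_2^7/\mathcal D.
\end{align*}
Since $P_b(y)=P_{b+e_t}(y)$ whenever $y_t=0$, we have $E_b(z)E_{b+e_t}(z')=0$ unless $z+z'\in\{0,e_t\}$ modulo $\mathcal D$. It follows that
\begin{align*}
\hat u_{(b,z),(b',z')}=\delta_{bb'}E_b(z+z')
\end{align*}
is a quantum automorphism of $Z$. Furthermore $P_{b+\one}(y)P_b(y)=(-1)^{y\cdot b}J(y)$, so $E_{b+\one}(z)=E_b(z+b)$ on $H$. This means that $\hat u_{\sigma f,\sigma'g}=\hat u_{fg}$ for all vertices $f,g$ of $Z$. By Lemma \ref{descent}, $\hat u$ descends to a quantum isomorphism $u$ from $\Gamma$ to $\Gamma'$.

The product is $Q_{28}/(K\times K')$, and Lemma \ref{quotient} applies to it. Since $\mathcal D^\perp$ has no words of weight $1$ or $2$, the translations in $\mathcal D\times\mathcal D$ rule out all pairs of twins except the pairs of coordinates $p_t,p'_t$ in the same factor. Those are ruled out by $\sigma$ and $\sigma'$. So there are no twins, and Corollary \ref{converse} applies.

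Finally, $U_{(x,y),(x',y')}=u_{xy'}\otimes u_{x'y}$ is a quantum automorphism of $\Gamma\,\square\,\Gamma'$. Summing over $x'$ recovers $u_{xy'}\otimes1$. If the entries of $U$ commuted, then a character of the algebra generated by the $u_{xy'}$ would give an isomorphism between $\Gamma$ and $\Gamma'$. So the product has quantum symmetry.
\end{proof}

\begin{rem}
The graph $\Gamma$ is a coset graph. So in the last statement of Theorem \ref{cubelike}, it is not enough to assume that one of the two graphs is a coset graph.
\end{rem}

\end{document}
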